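\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
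\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Entropy for singular curves]{On entropy for autoequivalences of the derived category of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta proved that the entropy of a derived autoequivalence of a smooth projective curve is the logarithm of the spectral radius of its numerical action.
We determine all connected reduced complex projective curves, with arbitrary singularities, for which this remains true.
The only obstruction is a subcurve that contracts crepantly to a plane curve singularity.
In particular, the equality holds on all integral curves and on all stable curves, and it fails by an unbounded amount on every semistable curve of genus at least two that is not stable.
\end{abstract}
\maketitle

\section{Introduction}
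Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} measure the growth of the iterates of an exact endofunctor $F$ of a triangulated category by a function $h_t(F)$, its entropy.
The value $h(F)=h_0(F)$ plays the role of topological entropy.
For an automorphism of a compact K\"ahler manifold, the theorem of Gromov--Yomdin \cite{Gro,Yom} computes the topological entropy from the action on cohomology.
Its categorical counterpart is the equality
\begin{equation}\label{GY}
h(F)=\log\rho([F]),
\end{equation}
where $\rho([F])$ is the spectral radius of $F$ on the numerical Grothendieck group.

Kikuta \cite{Kik} proved \eqref{GY} for all derived autoequivalences of smooth complex projective curves.
It is now also known for varieties with ample or anti-ample canonical bundle \cite{KT}, for orbifold projective lines \cite{KST}, for abelian varieties \cite{Yok,Yos,Fan2} and for varieties with finite Albanese morphism \cite{Yos}.
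It fails on certain Calabi--Yau hypersurfaces \cite{Fan1}, on K3 surfaces \cite{Ouc} and on surfaces with a $(-2)$-curve \cite{Mat}.
All these results concern smooth spaces.

In this paper we remove smoothness and irreducibility from Kikuta's theorem, and find the exact class of reduced curves on which it holds.
Let $C$ be a connected reduced projective curve.
We call a connected subcurve $W\neq C$ a {\it bridge} if the dualizing sheaf $\omega_C$ is invertible along $W$ and has degree zero on each component of $W$.
A bridge can be contracted crepantly to a point, whose embedding dimension is the length of the conormal sheaf $I_W/I_W^2$.
We call the bridge {\it planar} if this length is at most two.

\begin{thm}[Theorem~\ref{main}]\label{intro-main}
Let $C$ be a connected reduced complex projective curve, and let $\T$ be either the bounded derived category $\D^b(C)$ or the category $\Perf(C)$ of perfect complexes.
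The following are equivalent.
\begin{enumerate}
\item Every autoequivalence $F$ of $\T$ satisfies $h(F)=\log\rho([F])$.
\item The difference $h(F)-\log\rho([F])$ is bounded above independently of $F$.
\item The curve $C$ has no planar bridge.
\item Either $C$ is integral of arithmetic genus one, or every autoequivalence of $\T$ is standard.
\end{enumerate}
If they hold, then $h_t(F)=\log\rho([F])+\tau(F)t$ for some $\tau(F)\in\RR$ and all $t\in\RR$.
\end{thm}

Nothing is assumed about the singularities; they need not be Gorenstein.
Thus \eqref{GY} holds on every integral curve, and it holds for all autoequivalences of a semistable curve of genus at least two exactly when the curve is stable (Corollary~\ref{cor}).
The word ``planar'' cannot be omitted: some Gorenstein curves have a bridge and still satisfy \eqref{GY} (Example~\ref{example}).
We do not treat non-reduced curves, and on a curve with a planar bridge we only bound the entropy from below.

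We build on several earlier results.
Ballard \cite{Bal} extended the reconstruction theorem of Bondal--Orlov \cite{BO} to Gorenstein varieties with ample or anti-ample dualizing sheaf, and Spence \cite{Spe} proved reconstruction for integral curves.
Burban--Kreu{\ss}ler \cite{BK} determined the autoequivalences of integral curves of genus one, and we use their theorem.
For cycles of projective lines, autoequivalences are related to mapping classes of punctured tori \cite{Sib,Opp,Ara}, which makes a failure of \eqref{GY} plausible in that case.
The twist that we attach to a planar bridge is a version of Donovan's twist for crepant contractions to hypersurfaces \cite{Don}.
The idea of composing a twist with a negative line bundle to create entropy comes from \cite{Fan1,Ouc,Mat}.
The main new step is the implication (iii)$\Rightarrow$(iv), which must deal with components on which the dualizing sheaf is trivial.

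The paper is organized as follows.
Section 2 fixes the definitions and collects the results that we quote.
In Section 3 we prove the theorem.
A non-standard autoequivalence gives a perfect complex without cohomology, and the key point is that a bridge supporting such a complex is planar (Proposition~\ref{acyclic}).
This rests on a statement about one-dimensional Gorenstein rings (Proposition~\ref{local}), which is proved in Section 4.

\section{Preliminaries}
\subsection{Notations and terminologies}
Categories and functors are $\CC$-linear, and autoequivalences are exact.
Pull-backs, push-forwards and tensor products of complexes are derived.
We write $\H^j(M)$ for the cohomology sheaves of $M$, and $\Hom^*(M,N)=\bigoplus_j\Hom(M,N[j])$.

A {\it curve} is a connected reduced projective scheme of dimension one over $\CC$.
A {\it subcurve} $W$ is a non-empty union of irreducible components, with the reduced structure, and $I_W$ is its ideal sheaf.
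Points are closed points.
An autoequivalence of $\D^b(C)$ or $\Perf(C)$ is {\it standard} if it is isomorphic to $f_*(-\otimes\L)[m]$ for an automorphism $f$, a line bundle $\L$ and an integer $m$.

\subsection{Complexity and entropy}
Let $\T$ be a triangulated category with a split-generator $G$, that is, an object contained in no proper thick subcategory.

\begin{defn}[Section 2 in \cite{DHKK}]
For $M\in\T$ and $t\in\RR$, the {\it complexity} $\delta_t(G,M)$ is the infimum of $\sum_{i=1}^pe^{n_it}$ over all $M'\in\T$ and all sequences
\[
0=A_0\to A_1\to\dots\to A_p\cong M\oplus M',\qquad \Cone(A_{i-1}\to A_i)\cong G[n_i].
\]
The {\it entropy} of an autoequivalence $F$ is
\[
h_t(F):=\lim_{n\to\infty}\frac1n\log\delta_t(G,F^nG),\qquad h(F):=h_0(F).
\]
\end{defn}

By \cite{DHKK}, the limit exists in $[-\infty,\infty)$ and does not depend on $G$.
Finite dimensionality of $\Hom^*$ is not needed for this.

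\begin{lem}\label{complexity}
The function $\mu=\delta_t(G,-)$ satisfies
\[
\mu(0)=0,\quad \mu(M[1])=e^t\mu(M),\quad \mu(M)\le\mu(M\oplus N),
\]
and $\mu(M)\le\mu(M')+\mu(M'')$ for every exact triangle $M'\to M\to M''$.
Any function $\mu$ from the isomorphism classes of $\T$ to $\RR_{\ge0}$ with these properties satisfies $\mu(M)\le\mu(G)\delta_t(G,M)$.
\end{lem}
\begin{proof}
The first assertion follows by shifting and concatenating the sequences in the definition.
For the second, any such sequence gives $\mu(M)\le\mu(A_p)\le\mu(G)\sum_ie^{n_it}$.
\end{proof}

\subsection{The case of projective curves}\label{curves}
Let $C$ be a curve with components $Z_1,\dots,Z_k$.
We quote two results.

\begin{prop}[\cite{Bal}, and Section 9 in \cite{LO}]\label{FM}
Every autoequivalence of $\D^b(C)$ preserves $\Perf(C)$ and is a Fourier--Mukai functor with kernel in $\D^b(C\times C)$.
Every autoequivalence of $\Perf(C)$ extends to an autoequivalence of $\D^b(C)$.
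\end{prop}

\begin{prop}[Sections 2, 4 and 5 in \cite{BK}]\label{genus-one}
Let $C$ be integral of arithmetic genus one.
Every autoequivalence of $\D^b(C)$ sends semistable sheaves to shifts of semistable sheaves.
Here torsion sheaves count as semistable.
\end{prop}

For $P\in\Perf(C)$ and $M\in\D^b(C)$, Serre duality gives a functorial isomorphism $\Hom(P,M)^*\cong\Hom(M,P\otimes\omega_C[1])$.
By the Yoneda lemma, every autoequivalence $F$ of $\D^b(C)$ therefore satisfies
\begin{equation}\label{serre}
F(P\otimes\omega_C)\cong F(P)\otimes\omega_C,\qquad P\in\Perf(C).
\end{equation}

Let $\deg_jP$ be the degree of the pull-back of $P$ to the normalization of $Z_j$, and let $\rk_jM$ be the generic rank of $M$ on $Z_j$.
The Euler form $\chi(P,M)=\sum_j(-1)^j\dim\Hom(P,M[j])$ is given by
\[
\chi(P,M)=\rk(P)\chi(M)-\sum_{j=1}^k\deg_j(P)\rk_j(M).
\]
Indeed, by additivity it suffices to check this when $M$ is pushed forward from the normalization, where it is the Riemann--Roch theorem.
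The {\it numerical Grothendieck groups} $\N(\Perf(C))$ and $\N(\D^b(C))$ are the quotients of the two Grothendieck groups by the left and right kernels of $\chi$.
They are mutually dual lattices, with coordinates $(\rk,\deg_1,\dots,\deg_k)$ and $(\chi,\rk_1,\dots,\rk_k)$.
For smooth $C$, both are the group used in \cite{Kik}.
An autoequivalence $F$ of $\T=\Perf(C)$ or $\D^b(C)$ induces an automorphism $[F]$ of $\N(\T)$, whose spectral radius is denoted by $\rho([F])$.

Fix a very ample line bundle $\O_C(1)$ and smooth points $z_j\in Z_j$ of $C$, and set
\begin{equation}\label{generators}
\begin{aligned}
G_0&:=\O_C\oplus\O_C(-1)\oplus\bigoplus_j\O_{z_j},\\
G_1&:=G_0\oplus\bigoplus_j\O_{Z_j}\oplus\bigoplus_{s\in{\rm Sing}\,C}\O_s.
\end{aligned}
\end{equation}
Then $G_0$ split-generates $\Perf(C)$ by Theorem 4 in \cite{Orl}.
The thick subcategory generated by $G_1$ contains all sheaves of finite length, and hence all $\O_{Z_j}(-n)$.
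Modulo sheaves of finite length, every coherent sheaf is isomorphic to a direct sum of the latter.
So $G_1$ split-generates $\D^b(C)$.
In both cases the displayed summands span the numerical Grothendieck group.

\section{Entropy for singular curves}
Throughout this section $C$ is a curve, and $(\T,G)$ is either $(\Perf(C),G_0)$ or $(\D^b(C),G_1)$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every autoequivalence $F$ of $\T$ satisfies $h(F)=\log\rho([F])$.
\item The difference $h(F)-\log\rho([F])$ is bounded above independently of $F$.
\item The curve $C$ has no planar bridge.
\item Either $C$ is integral of arithmetic genus one, or every autoequivalence of $\T$ is standard.
\end{enumerate}
If they hold, then $h_t(F)=\log\rho([F])+\tau(F)t$ for some $\tau(F)\in\RR$ and all $t\in\RR$.
\end{thm}

\subsection{Bridges}
\begin{defn}
A component $Z$ of $C$ is {\it null} if $\omega_C$ is invertible at every point of $Z$ and $\deg(\omega_C|_Z)=0$.
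A {\it bridge} is a connected subcurve $W\ne C$ all of whose components are null.
It is {\it planar} if $e(W):=\length(I_W/I_W^2)\le2$.
\end{defn}

For a subcurve $W\neq C$, let $Y$ be the union of the remaining components, and let $D=W\cap Y$ be the scheme-theoretic intersection.
Then $\O_C=\O_W\times_{\O_D}\O_Y$, and the annihilator of $I_W$ is $I_Y$.
Suppose that $\omega_C$ is invertible along $W$.
Then $\omega_W=\H om(\O_W,\omega_C)=I_Y\otimes\omega_C$ is the kernel of $\omega_C|_W\to\omega_C|_D$.
Taking Euler characteristics, we get
\begin{equation}\label{adjunction}
\deg(\omega_C|_W)=\length(D)-2\chi(\O_W).
\end{equation}

\begin{lem}\label{contraction}
Let $W$ be a bridge.
Then $H^1(\O_W)=0$ and $\length(D)=2$.
There are a curve $\bar C$, a point $p\in\bar C$ and a morphism $\pi:C\to\bar C$ with the following properties.
\begin{enumerate}
\item The scheme-theoretic fiber over $p$ is $W$, and $\pi$ is an isomorphism over $\bar C\setminus p$.
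\item We have $\pi_*\O_C\cong\O_{\bar C}$ and $\pi^!\O_{\bar C}\cong\O_C$.
\item The local ring $\O_{\bar C,p}$ is Gorenstein of embedding dimension $e(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $C$ and $W$ are connected, \eqref{adjunction} reads $0<\length(D)=2-2h^1(\O_W)$.
This proves the first assertion.

Let $\nu:Y\to\bar C$ be the finite morphism which pinches $D$ to a reduced point $p$.
Thus the ideal $\fm_p$ of $p$ is the push-forward of the ideal of $D$ in $Y$, and the latter ideal is isomorphic to $I_W$.
The morphism $\nu$ and the constant map $W\to p$ agree on $D$, so they glue to a morphism $\pi$.
We have $\pi_*I_W=\fm_p$ and $\pi_*\O_W=\O_p$, and hence $\pi_*\O_C=\O_{\bar C}$.
As $I_W$ is a sheaf on $Y$ and $\nu$ is finite, we also get $\fm_p\O_C=I_W$ and $\fm_p/\fm_p^2\cong H^0(I_W/I_W^2)$.

The line bundle $\omega_C|_W$ has multidegree zero and $H^1(\O_W)=0$, so it is trivial.
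Let $U$ be a small affine neighborhood of $p$.
Since $\nu^{-1}(U)$ is affine, $H^1(\pi^{-1}(U),I_W\otimes\omega_C)=0$, and a trivialization of $\omega_C|_W$ lifts to a section over $\pi^{-1}(U)$.
After shrinking $U$, this section trivializes $\omega_C$ on $\pi^{-1}(U)$.
Grothendieck duality gives $\pi_*\omega_C\cong\omega_{\bar C}$, so $\omega_{\bar C}$ is trivial on $U$.
This proves (iii).
Finally, $\pi^!\omega_{\bar C}=\omega_C$ shows that $\pi^!\O_{\bar C}$ is a line bundle which is trivial on $\pi^{-1}(U)$.
It is therefore the pull-back of $\pi_*\pi^!\O_{\bar C}$, which is $\O_{\bar C}$ by duality.
\end{proof}

\begin{lem}\label{all-null}
If every component of $C$ is null, then either $C$ is integral of arithmetic genus one or $C$ has a planar bridge.
\end{lem}
\begin{proof}
We have $-2\chi(\O_C)=\deg\omega_C=0$, which settles the irreducible case.
Let $C$ be reducible.
Choose a leaf of a spanning tree in the intersection graph of the components.
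The union $W$ of all the other components is a bridge.
Its contraction $\bar C$ is integral with $\chi(\O_{\bar C})=0$, so it is a plane cubic.
Hence $W$ is planar.
\end{proof}

\subsection{Standard autoequivalences and curves of genus one}
Fix $t\in\RR$ and a norm on $\N(\T)\otimes\RR$, and put $\delta(M):=\delta_t(G,M)$.
We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $C$, $G$, $t$ and the norm.

\begin{lem}\label{upper}
The following estimates hold.
\begin{enumerate}
\item If $\O_x\in\T$, then $\delta(\O_x)\lesssim1$.
\item If $\L$ is a line bundle, then $\delta(\L)\lesssim1+\sum_j|\deg_j\L|$.
For $\T=\D^b(C)$, the restrictions of $\L$ to the components satisfy the same bound.
\item If $C$ is integral of arithmetic genus one and $\E\in\T$ is a semistable sheaf of positive rank, then $\delta(\E)\lesssim\rk\E+|\chi(\E)|$.
\end{enumerate}
\end{lem}
\begin{proof}
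(i) There are only finitely many singular points, so let $x$ be smooth.
A general hyperplane through $x$ is transversal to $C$ at $x$ and contains no component.
It exhibits $\O_x$ as a direct summand of the cone of a map $\O_C(-1)\to\O_C$.

By (i) and Lemma~\ref{complexity}, an inclusion $\E'\subset\E''$ of sheaves in $\T$ satisfies
\begin{equation}\label{modification}
|\delta(\E')-\delta(\E'')|\lesssim\length(\E''/\E'),
\end{equation}
provided that the quotient has finite length and its composition factors lie in $\T$.

(ii) Write $\L=\L_0(\sum_jd_jz_j)$ with $d_j=\deg_j\L$.
The line bundles of multidegree zero form a bounded family.
So there is an effective divisor $H$, supported at smooth points and independent of $\L$, such that $\L_0(H)$ is globally generated.
A general section gives an inclusion $\O_C\subset\L_0(H)$ whose cokernel has length $\deg H$ and is supported at smooth points.
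Repeated use of \eqref{modification} now bounds $\delta(\L)$.
For the restrictions, apply \eqref{modification} to $\L\subset\bigoplus_j\L|_{Z_j}$.

(iii) Put $r=\rk\E$.
Choose $n$ such that $\E_1=\E(nz_1)$ satisfies $r<d:=\chi(\E_1)\le2r$.
Then $r|n|\le|\chi(\E)|+2r$, so by \eqref{modification} it suffices to show $\delta(\E_1)\lesssim r$.

We claim that $\E_1$ is globally generated.
Otherwise some surjection $\E_1\to\O_x$ kills all global sections.
Its kernel $K$ has $H^1(K)\ne0$, so there is a non-zero map $K\to\omega_C\cong\O_C$.
The kernel of this map has rank $r-1$ and Euler characteristic at least $d-1$.
Semistability gives $d-1\le(r-1)d/r$, that is, $d\le r$.
This is a contradiction.

Hence $r$ general sections give an inclusion $\O_C^{\oplus r}\subset\E_1$ with cokernel of length $d$.
If $\T=\Perf(C)$, then $\E_1$ is perfect and torsion-free, hence locally free, and the cokernel is supported at smooth points.
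In both cases \eqref{modification} applies.
\end{proof}

The next estimate is uniform in $F$.
For smooth curves, related refinements of Kikuta's theorem are given in \cite{FFO,FF}.

\begin{prop}\label{good}
Let $F$ be an autoequivalence of $\T$.
Suppose that $F$ is standard or that $C$ is integral of arithmetic genus one.
Let $m(F)$ be the integer for which $F(\O_C)[-m(F)]$ is a sheaf.
Then
\begin{equation}\label{uniform}
e^{m(F)t}\|[F]\|\lesssim\delta_t(G,FG)\lesssim e^{m(F)t}\|[F]\|.
\end{equation}
Moreover, $\tau(F):=\lim_n m(F^n)/n$ exists in $\RR$, and $h_t(F)=\log\rho([F])+\tau(F)t$.
\end{prop}
\begin{proof}
To prove \eqref{uniform} we may assume $m(F)=0$.
Let $A$ run over the summands of $G$ displayed in \eqref{generators}.
We claim that $F(A)\cong\E_A[m_A]$ for a sheaf $\E_A$ and an integer $m_A$ such that $|m_A|\le1$ and $\delta(\E_A)\lesssim\|[F]\|$.
This gives the upper bound.

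Let $F=f_*(-\otimes\L)$.
Then $m_A=0$.
The degrees of $\L$ can be read off from the class of $F(\O_C)$ if $\T=\Perf(C)$, and from the classes of the $F(\O_{Z_j})$ if $\T=\D^b(C)$.
So $1+\sum_j|\deg_j\L|\lesssim\|[F]\|$.
As $f$ only permutes multidegrees, the claim follows from Lemma~\ref{upper} (i) and (ii).

Let $C$ be integral of genus one.
By Propositions~\ref{FM} and \ref{genus-one}, $F(A)$ is a shift of a semistable sheaf $\E_A$.
For $A=\O_C(-1)$ there are non-zero maps $\O_C[-1]\to A$ and $A\to\O_C$.
For the other summands there are non-zero maps $\O_C\to A$ and $A\to\O_C[1]$.
Hence $|m_A|\le1$.
Since $\Hom(\E_A,\E_A)=\CC$, the sheaf $\E_A$ either has positive rank or is of the form $\O_x$.
The claim follows from Lemma~\ref{upper} (i) and (iii).

For the lower bound, we apply Lemma~\ref{complexity} to
\[
\mu(M)=
\begin{cases}
\sum_j\dim\Hom(M,G_1[j])\,e^{jt}&\text{if }\T=\Perf(C),\\
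\sum_j\dim\Hom(G_0,M[j])\,e^{-jt}&\text{if }\T=\D^b(C).
\end{cases}
\]
A perfect sheaf on $C$ has projective dimension at most one at every point.
So for a sheaf $\E\in\T$ only the terms with $0\le j\le2$ can contribute to $\mu(\E)$, and the non-degeneracy of $\chi$ gives $\|[\E]\|\lesssim\mu(\E)$.
Therefore
\[
\|[F]\|\lesssim\sum_A\|[\E_A]\|\lesssim\mu(FG)\lesssim\delta(FG).
\]

Finally, apply \eqref{uniform} to $F^n$ and use $\|[F]^n\|^{1/n}\to\rho([F])$.
We see that $m(F^n)t/n$ tends to $h_t(F)-\log\rho([F])\in[-\infty,\infty)$.
Taking $t=1$ and $t=-1$ shows that $\tau(F)$ exists and is finite.
\end{proof}

\subsection{Curves with a planar bridge}
In this subsection $W$ is a planar bridge, with contraction $\pi:C\to\bar C$.
We first smooth $\bar C$ at $p$, leaving the other singular points alone.

\begin{lem}\label{surface}
There is a flat projective scheme $\Sigma$ over $\CC[[u]]$ with special fiber $\bar C$ such that $\O_{\Sigma,p}$ is regular.
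\end{lem}
\begin{proof}
By Lemma~\ref{contraction} (iii), some affine neighborhood $U$ of $p$ is a principal divisor $\{f=0\}$ in a smooth affine surface $X$.
We may assume that $U\setminus p$ is smooth.
Via $u\mapsto f$, the schemes $\{f^{n+1}=0\}$ are flat deformations of $U$ over $\CC[u]/(u^{n+1})$.
Their restrictions to the smooth affine scheme $U\setminus p$ are trivial, compatibly in $n$.
So they glue with the trivial deformations of $\bar C\setminus p$ to a formal deformation of $\bar C$.
An ample line bundle lifts to it because $H^2(\O_{\bar C})=0$, and Grothendieck's existence theorem gives $\Sigma$.
By construction $\widehat\O_{\Sigma,p}\cong\widehat\O_{X,p}$.
\end{proof}

Let $i:\bar C\to\Sigma$ be the inclusion and put $g=i\circ\pi$.
The morphism $g$ is projective.
It has finite Tor-dimension, since $\Sigma$ is regular at $g(W)=p$ and elsewhere $g$ is the inclusion of a Cartier divisor.
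Hence $g_*$ and $g^*$ preserve the bounded derived categories, and $g^!\cong g^*(-)\otimes g^!\O_\Sigma$ (Section 5 in \cite{Nee}).
The divisor $\bar C$ is principal, so Lemma~\ref{contraction} (ii) gives $g^!\O_\Sigma\cong\pi^!\O_{\bar C}[-1]\cong\O_C[-1]$.
We obtain adjunctions
\begin{equation}\label{adjoints}
g^*\dashv g_*\dashv g^*[-1].
\end{equation}
Taking cones of functors in the usual enhancements, we define
\[
T:=\Cone(g^*g_*\to{\rm id}):\D^b(C)\to\D^b(C).
\]
This is the construction of \cite{Don}, except that our ambient scheme need not be smooth away from $p$.
We therefore check directly that $T$ is invertible, by the usual spanning class argument (cf.\ \cite{Add}).

\begin{lem}\label{twist}
The functor $T$ is an autoequivalence, and it acts as the identity on both numerical Grothendieck groups.
\end{lem}
\begin{proof}
The Fourier--Mukai kernel of $i^*i_*$ has two cohomology sheaves, in degrees $0$ and $-1$, both isomorphic to the structure sheaf of the diagonal.
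So there is an exact triangle of functors
\begin{equation}\label{divisor}
[1]\to i^*i_*\to{\rm id}\to[2].
\end{equation}
On unbounded derived categories $\pi^*$ is fully faithful, because $\pi_*\O_C=\O_{\bar C}$.
Hence \eqref{divisor} gives $T\pi^*\cong\pi^*[2]$.

Put $\Omega_1=\{g^*N\mid N\in\D^b(\Sigma)\}$ and $\Omega_2=\{M\in\D^b(C)\mid g_*M=0\}$.
By the above, $T$ is fully faithful on $\Omega_1$ and sends $M\in\Omega_1$ to $M[2]$.
On $\Omega_2$ it is isomorphic to the identity.
By \eqref{adjoints}, both the left and the right orthogonal of $\Omega_1$ are equal to $\Omega_2$.
Thus $\Omega=\Omega_1\cup\Omega_2$ is a spanning class, and $T$ is bijective on $\Hom^*$ between its members.
The functor $g^*g_*$ has left and right adjoints by \eqref{adjoints}, and so does $T$.
By Theorem 2.3 in \cite{Bri}, $T$ is fully faithful.
Its essential image is admissible and contains $\Omega$, so it is all of $\D^b(C)$.

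Let $M\in\D^b(C)$ and $M'=g^*g_*M$.
By \eqref{divisor}, $\chi(M')=\chi(i^*i_*\pi_*M)=0$, and $M'$ has rank zero on each component outside $W$.
Since $g_*M$ is perfect near $p$, the complex $M'$ is perfect near $W$, and its rank is locally constant there.
As $W$ is connected and meets another component, $M'$ has rank zero on $W$ too.
So $[M']=0$ in $\N(\D^b(C))$, and $T$ acts trivially on this group.
It acts trivially on $\N(\Perf(C))$ by duality.
\end{proof}

\begin{prop}\label{bad}
Let $\L$ be a line bundle on $C$ with $\ell:=\deg(\L|_W)\ge2$.
Then the autoequivalence $F=T(-\otimes\L^{-1})$ of $\T$ satisfies
\[
\rho([F])=1,\qquad h(F)\ge\log(\ell-1).
\]
\end{prop}
\begin{proof}
Tensoring with a line bundle acts unipotently on $\N(\T)$, so $\rho([F])=1$ by Lemma~\ref{twist}.

Say that $M\in\D^b(C)$ has property $(*_a)$ if $\H^j(M)=0$ for $j>0$ and $\H^0(M)$ surjects onto $\O_W^{\oplus a}$.
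We show that $F(M)$ then has property $(*_b)$ with $b=a(\ell-1)$.

Put $M_1=M\otimes\L^{-1}$.
The fibers of $g$ have dimension at most one.
So $g_*M_1$ is concentrated in degrees $\le1$, we have $\H^1(g_*M_1)=R^1g_*\H^0(M_1)$, and $R^1g_*$ is right exact.
Since
\[
h^1(\L^{-1}|_W)\ge-\chi(\L^{-1}|_W)=\ell-1,
\]
the sheaf $\H^1(g_*M_1)$ surjects onto $\O_p^{\oplus b}$.
Therefore $g^*g_*M_1$ is concentrated in degrees $\le1$, and $\H^1(g^*g_*M_1)$ surjects onto $\O_W^{\oplus b}$.
The exact sequences
\[
\H^j(M_1)\to\H^j(FM)\to\H^{j+1}(g^*g_*M_1)\to\H^{j+1}(M_1),\qquad j\ge0,
\]
now give $(*_b)$.

By induction, $F^n(\O_C)$ has property $(*_{(\ell-1)^n})$.
Choose a smooth point $x$ of $C$ on $W$.
The function $\mu(M)=\dim\Hom^*(M,\O_x)$ is finite on $\D^b(C)$, and Lemma~\ref{complexity} with $t=0$ yields
\[
(\ell-1)^n\le\mu(F^n\O_C)\le\mu(G)\,\delta_0(G,F^nG).\qedhere
\]
\end{proof}

\subsection{Curves without planar bridges}
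For a reduced ring $R$, colons of fractional ideals are taken in the total ring of fractions.

\begin{prop}\label{local}
Let $(R,\fm)$ be the completed local ring of a curve at a Gorenstein point of embedding dimension at least three, and put $R'=\fm:\fm$.
Then $R'$ is local, and there is a class in $\Ext^2_{R'}(\CC,\CC)$ whose image in the Yoneda algebra $\Ext^*_R(\CC,\CC)$ is not nilpotent.
\end{prop}

The proof is pure commutative algebra and is postponed to the Appendix.

\begin{prop}\label{acyclic}
Let $W$ be a bridge.
If there is a perfect complex $E$ on $C$ with $\Supp E=W$ and $H^*(C,E)=0$, then $W$ is planar.
\end{prop}
\begin{proof}
Suppose that $e(W)\ge3$, and use the notation of Lemma~\ref{contraction} and its proof.
Let $(R,\fm)$ be the completion of $\O_{\bar C,p}$, and let $R'$ be the completion of $(\nu_*\O_Y)_p$.
Then $\fm$ is an ideal of $R'$ with $R'/\fm=\O_D$ of length two, so
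\[
R\subsetneq R'\subset\fm:\fm\subset R:\fm.
\]
As $R$ is Gorenstein, $(R:\fm)/R\cong\Ext^1_R(\CC,R)$ has length one.
Hence $R'=\fm:\fm$, and Proposition~\ref{local} applies.
Let $\xi\in\Ext^2_{R'}(\CC,\CC)$ be the class that it provides.

Let $E'$ be the pull-back of $E$ to $\Spec R'$.
It is perfect over $R'$, and it is non-zero because $D$ lies in the support of $E$.
The complex $\pi_*E$ is supported at $p$ and has no hypercohomology, so it vanishes.
Tensoring $0\to I_Y\to\O_C\to\O_Y\to0$ with $E$, we get
\[
\nu_*(E|_Y)\cong\pi_*(E\otimes I_Y)[1].
\]
Now $I_Y$ is an $\O_W$-module, so $E\otimes I_Y$ is pushed forward from $W$.
Since $\pi|_W$ factors through the reduced point $p$, the right-hand side is a direct sum of shifts of $\O_p$.
Thus, in the derived category of $R$, the complex $E'$ is a direct sum of shifts of $\CC$.

Shift $E'$ so that its top cohomology is in degree zero.
A surjection $H^0(E')\to\CC$ of $R'$-modules gives a morphism $\beta:E'\to\CC$ over $R'$.
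By the splitting just obtained, there is a morphism $\alpha:\CC\to E'$ in the derived category of $R$ with $\beta\alpha={\rm id}$.
As $E'$ is perfect over $R'$, we have $\xi^n\beta=0$ for large $n$.
Over $R$ this gives $\xi^n=\xi^n\beta\alpha=0$, contrary to the choice of $\xi$.
\end{proof}

The next lemma adapts the method of point objects \cite{BO}.
Let $C_0$ be the union of the null components of $C$, which may be empty.

\begin{lem}\label{points}
Let $F$ be an autoequivalence of $\D^b(C)$, and let $x$ be a smooth point of $C$.
Then either $F(\O_x)\cong\O_y[j]$ for some $y$ and $j$, or $\Supp F(\O_x)$ is a subcurve contained in $C_0$.
If $x\notin C_0$, then the first alternative holds.
\end{lem}
\begin{proof}
The perfect complex $P=F(\O_x)$ has $\Hom(P,P)=\CC$ and no negative self-extensions.
In particular, its support is connected.
Suppose that the support is a point $y$, and let $\H^a$ and $\H^b$ be the lowest and highest cohomology sheaves of $P$.
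A composite $\H^b\twoheadrightarrow\O_y\hookrightarrow\H^a$ induces a non-zero map $P\to P[a-b]$.
So $a=b$, this map is invertible, and $P$ is a shift of $\O_y$.

Otherwise the support is a subcurve.
We have $P\otimes\omega_C\cong P$ by \eqref{serre}.
For $y\in\Supp P$, the top cohomology module $H$ of the stalk $P_y$ therefore satisfies $H\otimes\omega_{C,y}\cong H$, for the underived tensor product.
Counting generators, we see that the faithful module $\omega_{C,y}$ is cyclic, hence free.
If $Z$ is a component of $\Supp P$, then the pull-back of $P$ to the normalization of $Z$ has a cohomology sheaf of positive rank.
This sheaf is invariant under tensoring with the pull-back of $\omega_C$, so $\deg(\omega_C|_Z)=0$.
Thus $\Supp P\subset C_0$.

Finally, let $x\notin C_0$, and suppose that $\Supp P$ is a subcurve.
Choose a smooth point $y$ of $C$ on it.
Then $\Hom^*(\O_x,F^{-1}\O_y)=\Hom^*(P,\O_y)\ne0$, so $x\in\Supp F^{-1}(\O_y)$.
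By the first assertion for $F^{-1}$, the object $F^{-1}(\O_y)$ is a shift of $\O_x$.
Then $P$ is a shift of $\O_y$, a contradiction.
\end{proof}

\begin{prop}\label{rigid}
Suppose that $C$ has no planar bridge and is not integral of arithmetic genus one.
Then every autoequivalence of $\T$ is standard.
\end{prop}
\begin{proof}
By Proposition~\ref{FM}, it suffices to treat an autoequivalence $F$ of $\D^b(C)$.
By Lemma~\ref{all-null}, $C_0\ne C$.

Let $\L$ be a line bundle and put $M=F(\L)$.
For a smooth point $x\notin C_0$, Lemma~\ref{points} shows that $\Hom^*(M,\O_x)=\Hom^*(\L,F^{-1}\O_x)$ is one-dimensional.
So $M$ is a shift of a line bundle near $x$.
Since $C$ is connected, the perfect complex $M$ has rank $\pm1$ everywhere.
The unit and the trace $\O_C\to M^\vee\otimes M\to\O_C$ therefore compose to $\pm{\rm id}$, and
\[
M^\vee\otimes M\cong\O_C\oplus E
\]
for a perfect complex $E$ which vanishes at the smooth points outside $C_0$.
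We have
\[
H^*(C,M^\vee\otimes M)\cong\Hom^*(M,M)\cong\Hom^*(\L,\L)\cong H^*(C,\O_C).
\]
Comparing dimensions gives $H^*(C,E)=0$.

On a curve the hypercohomology spectral sequence degenerates, so the sheaves $\H^j(E)$ have no non-zero sections.
Hence $\Supp E$ has no isolated points, and it is a union of null components.
Each connected component of $\Supp E$ is then a bridge.
Proposition~\ref{acyclic}, applied to the corresponding direct summand of $E$, shows that this bridge is planar.
We conclude that $E=0$.
All derived fibers of $M$ are thus one-dimensional, and $M$ is a shift of a line bundle.

The same holds for $F^{-1}$.
So for every point $x$, singular or not, and for every $n$, the space
\[
\Hom^*(\O_C(-n),F\O_x)\cong\Hom^*(F^{-1}\O_C(-n),\O_x)
\]
is one-dimensional.
For large $n$ it is $\bigoplus_jH^0(\H^j(F\O_x)(n))$.
Hence $F(\O_x)$ is a shift of a sheaf of length one.
After shifting $F$ we may assume that $F(\O_C)$ is a line bundle.
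Then every $F(\O_x)$ is a sheaf, because $\Hom(F\O_C,F\O_x)\neq0$.

We finish as in Corollary 5.23 in \cite{Huy}.
By Lemma 4.3 in \cite{Bri}, the kernel of $F$ is a sheaf on $C\times C$ which is flat over the first factor, with fibers of length one.
Such a sheaf is a line bundle on the graph of a morphism $f:C\to C$.
So $F\cong f_*(-\otimes\L')$ for a line bundle $\L'$.
The morphism attached to $F^{-1}$ is inverse to $f$ on points, and hence inverse to $f$, as $C$ is reduced.
\end{proof}

\subsection{The proof of the main theorem and examples}
\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial.
Proposition~\ref{bad} with $\ell\to\infty$ gives (ii)$\Rightarrow$(iii), and Proposition~\ref{rigid} gives (iii)$\Rightarrow$(iv).
Proposition~\ref{good} gives (iv)$\Rightarrow$(i) and the formula for $h_t$.
\end{proof}

\begin{cor}\label{cor}
Let $C$ be a curve.
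\begin{enumerate}
\item If $C$ is integral, then \eqref{GY} holds for all autoequivalences of $\T$.
\item Suppose that $C$ has only planar singularities.
Then \eqref{GY} holds for all autoequivalences of $\T$ if and only if no smooth rational component meets the union of the other components in a scheme of length two.
For a Deligne--Mumford semistable curve of genus at least two, this means that $C$ is stable.
\end{enumerate}
\end{cor}
\begin{proof}
An integral curve has no bridge, which proves (i).
In (ii), formula \eqref{adjunction} shows that the components described are exactly the irreducible bridges.
Every bridge contains an irreducible one.
Moreover, every bridge $W$ is planar: the ideal $I_W$ is locally principal, so $I_W/I_W^2$ is a quotient of $\O_D$.
\end{proof}

\begin{exmp}\label{example}
Let $m\ge4$, and consider the cone in $\PP^{m-1}$ over $m$ points of $\PP^{m-2}$ in linearly general position.
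It is a union of $m$ concurrent lines with trivial dualizing sheaf; its singularity is the elliptic $m$-fold point of \cite{Smy}.
On each line except one, say $Z$, identify two smooth points to a node, and call the resulting Gorenstein curve $C_m$.
Its dualizing sheaf has degree two on the nodal components, so $Z$ is the only bridge.

The ideal $I$ of $Z$ in the affine cone has dimension $m-2$ in degree one and $m-1$ in each higher degree.
The subalgebra generated by its linear part is the coordinate ring of $m-1$ points of $\PP^{m-3}$ in linearly general position, and it has the same Hilbert function as $\CC\oplus I$.
So the two algebras coincide, and $e(Z)=m-2$.
Thus \eqref{GY} fails on $C_4$.
For $m\ge5$ it holds for all autoequivalences, although $C_m$ still has a crepant contraction.
\end{exmp}

\section{Appendix}
\subsection{The ring $\fm:\fm$}
Let $(R,\fm)$ be the completed local ring of a curve at a singular Gorenstein point of embedding dimension $e$, and put $R'=\fm:\fm$.
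Since $\fm$ is not invertible, $R'=R:\fm$.
Hence $R'/R$ has length one and $R'/\fm$ has length two.

\begin{lem}\label{nonlocal}
If $R'$ is not local, then $e=2$.
\end{lem}
\begin{proof}
In this case $R'=R_1\times R_2$ and $\fm=\fm_1\times\fm_2$, where the $(R_i,\fm_i)$ are reduced local rings of dimension one.
We have $\fm_i:\fm_i=R_i$, whereas $R_i:\fm_i\ne R_i$ because $R_i$ has depth one.
So $\fm_i(R_i:\fm_i)=R_i$, and $\fm_i$ is principal.
Thus $\dim\fm/\fm^2=2$.
\end{proof}

From now on we assume that $R'$ is local, with maximal ideal $\fm'$.
Choose a non-zero-divisor $\theta\in\fm'\setminus\fm$.
Then
\[
R'=R\oplus\CC\theta,\qquad\theta\fm'\subset\fm.
\]
Write $R=S/J$ with $S=\CC[[x_1,\dots,x_e]]$.
Put $S'=S[[y]]$, and let $J'$ be the kernel of the surjection $S'\to R'$ which extends $S\to R$ and sends $y$ to $\theta$.
Let $\fn$ and $\fn'$ be the maximal ideals of $S$ and $S'$.
Note that $J\subset\fn^2$.

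\begin{lem}\label{relations}
If $J\subset\fn'J'$, then $e\le2$.
\end{lem}
\begin{proof}
Choose $g_0,g_1,\dots,g_e\in\fn$ lifting $\theta^2,\theta x_1,\dots,\theta x_e$, and set
\[
q=y^2-g_0,\qquad a_i=yx_i-g_i\quad(1\le i\le e).
\]
Modulo $(J,q,a_1,\dots,a_e)$, every element of $S'$ is congruent to an element of $S+\CC y$.
As $R'=R\oplus\CC\theta$, this ideal is $J'$.
The hypothesis and Nakayama's lemma give
\[
J'=(q,a_1,\dots,a_e).
\]
Let $\fp=\fn S'$, a prime ideal with $S'/\fp=\CC[[y]]$, and put $B=J'\cap\fp$.
Since $a_i\in\fp$ and $q\notin\fp$, we have $B=(a_1,\dots,a_e)+q\fp$.
The ring $S'/B$ has dimension one and embeds in $R'\times\CC[[y]]$, so $y$ is a non-zero-divisor on it.
Let
\[
\fb=(g_1,\dots,g_e)+g_0\fn,\qquad\fc=(g_0,g_1,\dots,g_e)
\]
be the images of $B$ and $J'$ in $S=S'/(y)$.
Then $B/yB\cong\fb$.

{\it Step 1: the ring $A=S/\fb$ is Artinian, and its socle is $\fc/\fb\cong\CC$.}
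Since $S/\fc=R'/\theta R'$, the ideal $\fc$ is the preimage in $S$ of $R\cap\theta R'=\theta\fm'$.
The preimage of $\theta\fm$ has colength one in $\fc$ and contains $\fb$.
As $\fc/\fb$ has length at most one, this preimage is $\fb$.
So $A=R/\theta\fm$.
An element $r\in R$ satisfies $r\fm\subset\theta\fm$ if and only if $r\in\theta R'$, which identifies the socle.

{\it Step 2: the ideal $B$ is generated by $e$ elements.}
It suffices to prove this for $\fb$.
If the maximal ideal of $A$ is principal, then $A\cong\CC[z]/(z^n)$ and the claim is clear.
Otherwise we show that $\fn\fc=\fn\fb$; this is an elementary instance of the results of Levin--Avramov \cite{LA}.
Let $x\in\fn$.
Its annihilator in $A$ has the same length as $A/xA$, which is at least two.
So this annihilator is not contained in the socle.
Its product with $\fn$ is then a non-zero ideal of $A$, and therefore contains the socle.
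In other words, $\fc\subset\fn\cdot\{r\in S\mid xr\in\fb\}+\fb$.
Multiplying by $x$ gives $x\fc\subset\fn\fb$, as required.
Consequently
\[
\dim\fb/\fn\fb=\dim\fc/\fn\fc-1\le e.
\]

{\it Step 3: conclusion.}
The ideal $B$ has height $e$, so it is generated by a regular sequence $b_1,\dots,b_e$.
Write $b_i=\sum_jc_{ij}x_j$ with $c_{ij}\in S'$, and let $\Delta=\det(c_{ij})$.
For two regular sequences related in this way, the annihilator of $\fp$ in $S'/B$ is generated by $\Delta$ (Corollary 2.3.10 in \cite{BH}).
Since $q\fp\subset B$, we get $q\in B+(\Delta)$.
Reducing modulo $\fp$, we see that the image $\bar\Delta\in\CC[[y]]$ divides $y^2$.

On the other hand, the reduction of $(c_{ij})$ is a presentation matrix of the $\CC[[y]]$-module $\fp/(\fp^2+B)$.
The map $S'\to R'$ identifies $\fp/B$ with $\fm R'=\fm$, so this module is $\fm/\fm^2$ and has length $e$.
Thus $e={\rm ord}_y\bar\Delta\le2$.
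\end{proof}

\subsection{The proof of Proposition~\ref{local}}
\begin{proof}
Let $e\ge3$.
By Lemmas~\ref{nonlocal} and \ref{relations}, $R'$ is local and there is an element $f\in J\setminus\fn'J'$.
Choose an $S'$-linear map $\lambda:J'\to\CC$ with $\lambda(f)=1$, and put $Q=S/(f)$.
The maps $Q\to R\to R'$ induce homomorphisms of algebras
\[
\Ext^*_{R'}(\CC,\CC)\to\Ext^*_R(\CC,\CC)\to\Ext^*_Q(\CC,\CC).
\]
It suffices to find a class of degree two whose image in the last algebra is not nilpotent.

Take minimal free resolutions of $\CC$ over $Q$ and over $R'$.
Lift them to sequences of free modules $(P_\bullet,d)$ over $S$ and $(P'_\bullet,d')$ over $S'$, with $P_0=S$ and $P'_0=S'$.
The maps $d_1d_2$ and $d'_1d'_2$ take values in $fS$ and $J'$, respectively.
By minimality, $\lambda d_1d_2$ and $\lambda d'_1d'_2$ define classes
\[
\eta\in\Ext^2_Q(\CC,\CC),\qquad\xi\in\Ext^2_{R'}(\CC,\CC).
\]
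The class $\eta$ is the one given by the Eisenbud operator $d^2/f$ of the hypersurface $Q$.
It is known that $\Ext^*_Q(\CC,\CC)$ is a finitely generated module over $\CC[\eta]$ (see \cite{Gul,Eis}).
It has infinite dimension, because $0\ne f\in\fn^2$ and so $Q$ is not regular.
Hence $\eta$ is not nilpotent.

It remains to show that $\xi$ maps to $\eta$.
Lift a comparison map between the two resolutions to $S$-linear maps $\varphi_j:P_j\to P'_j$, where $\varphi_0$ is the inclusion $S\subset S'$.
Then $d'_j\varphi_j-\varphi_{j-1}d_j$ takes values in $J'P'_{j-1}$.
The entries of $d$ and $d'$ lie in $\fn'$, so
\[
d'_1d'_2\varphi_2\equiv d'_1\varphi_1d_2\equiv d_1d_2\pmod{\fn'J'}.
\]
Since $\lambda$ vanishes on $\fn'J'$, we get $\lambda d'_1d'_2\varphi_2=\lambda d_1d_2$, as desired.
\end{proof}

\end{document}
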